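# Parallel longest increasing subsequence by topological sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Wan, Gu and Sun proved that a longest increasing subsequence (LIS) of a sequence of length $n$ can be computed in $O(n\log^3 n)$ work and $O(r\log^2 n)$ span with high probability, where $r$ is the length of the LIS. We give a short deterministic proof. Two binary numbers are compared at their first differing bit. This turns the problem into a graph with $O(n\log^2 n)$ edges, on which we run the textbook topological sort. The same proof handles weights and higher dimensions. A sparser graph then gives weighted LIS in optimal $O(n\log n)$ work and $O((r+\log n)\log n)$ span.

## 1. The theorem and its history

An *increasing subsequence* of $a_0,\dots,a_{n-1}$ is a list of positions $i_1<\dots<i_s$ with $a_{i_1}<\dots<a_{i_s}$. The entries come from a totally ordered set and may repeat. Throughout, $n\ge 2$, and $r$ is the largest possible $s$. The algorithms do not need to know $r$.

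As in [1], we use the binary-forking model. Threads are RAMs with shared memory, and a thread may fork two children and wait for both. *Work* is the total number of instructions. *Span* is the length of the longest chain of dependent instructions.

**Theorem 1.** *A longest increasing subsequence can be computed deterministically in $O(n\log^3 n)$ work and $O(r\log^2 n)$ span.*

### Previous results

The natural dependence graph has an edge $i\to j$ whenever $i<j$ and $a_i<a_j$. Its longest path has $r$ vertices, but it can have $\Theta(n^2)$ edges. This is the difficulty of the theorem.

- **Shen, Wan, Gu and Sun** [1, §5.2] obtained the bounds of Theorem 1 with high probability. This is the headline result of their paper, and the one we reprove, with a different algorithm. They explore the dependence graph implicitly, using an augmented two-dimensional range tree, a batch-parallel multimap, and random pivots for waking up entries.

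- **Gu, Men, Shen, Sun and Wan** [2] gave the simplest previous proof we know, with the better bounds of $O(n\log r)$ work and $O(r\log n)$ span. They repeatedly extract all prefix minima from a dynamic tournament tree. For weighted LIS they add range trees and parallel van Emde Boas trees, and obtain $O(n\log n\log\log n)$ work and $O(r\log^2 n)$ span.

- **Cao, Huang and Su** [3] obtained near-linear work and polylogarithmic span by a more involved route, the parallel multiplication of unit-Monge matrices.

### What is new

Our observation is that Theorem 1 needs no data structure for discovering which entries are ready. The whole dependence relation can be written down in advance as a sparse graph, and ordinary topological sorting does the rest.

Both ingredients are known. The graph is essentially the Steiner 2-transitive-closure spanner of Berman et al. [4]; see [5] for the same idea in the language of biclique partitions. The topological sort is Kahn's [6]. We prove what we need about both. To our knowledge, their combination as a proof of Theorem 1 is new, as is the bound for weighted LIS in Theorem 4.

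Section 2 contains the entire proof of Theorem 1.

## 2. The proof

We use only two standard deterministic primitives on $k\ge2$ items.

- Parallel loops with constant-time bodies, maxima and prefix sums take $O(k)$ work and $O(\log k)$ span. So do filtering and concatenating arrays [7].
- Sorting takes $O(k\log k)$ work and $O(\log^2 k)$ span. Even span $O(\log k\log\log k)$ is known [8].

We first recall Kahn's algorithm, run in rounds. A maximum over the empty set is $0$.

**Lemma 2 (folklore).** *Let an acyclic digraph with vertex weights $w\ge0$ be given as a list of its vertices and edges, $m\ge2$ items in all. If every path has at most $D$ vertices, a heaviest path can be found in $O(m\log m)$ work and $O(D\log^2 m)$ span.*

*Proof.* By sorting, number the vertices and group the edges by head and by tail. Give each vertex a counter equal to its in-degree, and let $F$ list the vertices with counter $0$. Repeat the following round until $F$ is empty.

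1. For all $x\in F$, set $f(x)=w(x)+\max_{y\to x}f(y)$, and remember a maximizing $y$ if there is one.
2. Sort the edges leaving $F$ by head. For each run of edges with the same head, subtract the length of the run from that head's counter. The heads whose counters reach $0$ form the new $F$.

Each vertex is processed once, in the round after its last in-neighbour. So there are at most $D$ rounds, and $f(x)$ is the weight of a heaviest path ending at $x$. A round that handles $k$ vertices and edges takes $O(k\log m)$ work and $O(\log^2 m)$ span, and each edge is handled twice in total. Finally, follow the remembered edges back from a vertex maximizing $f$, in $O(D)$ steps. ∎

**Proof of Theorem 1.** By sorting and binary search, replace each $a_i$ by the number of entries smaller than it. This preserves all comparisons. Positions and values are now binary strings of length $b=\lceil\log_2 n\rceil$. Looking at the first differing bit of two such strings shows that

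$$
x<y\iff\text{for some string }u,\ \ x\text{ begins with }u0\text{ and }y\text{ begins with }u1. \tag{1}
$$

Form a digraph $G$ whose vertices are the positions and some pairs $(u,v)$ of possibly empty strings, called *hubs*. Its edges are

$$
\begin{aligned}
i&\to(u,v) &&\text{if $i$ begins with $u0$ and $a_i$ begins with $v0$},\\
(u,v)&\to j &&\text{if $j$ begins with $u1$ and $a_j$ begins with $v1$}.
\end{aligned}
$$

Only hubs that occur in an edge are included. An edge is determined by its position and the lengths $|u|,|v|\in\{0,\dots,b-1\}$. So there are at most $nb^2$ edges. One parallel loop and a filter list them, and one sort lists the hubs.

Applying (1) to positions and to values gives

$$
i\to h\to j\ \text{ for some hub }h\iff i<j\ \text{ and }\ a_i<a_j. \tag{2}
$$

Walks in $G$ alternate between positions and hubs. By (2), therefore, $G$ is acyclic, the positions on any path form an increasing subsequence, and every increasing subsequence arises in this way. In particular, every path has at most $2r+1$ vertices.

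Give positions weight $1$ and hubs weight $0$. A heaviest path is then an LIS, interleaved with hubs. Lemma 2, with $m=O(n\log^2 n)$ and $D=2r+1$, finds one in $O(n\log^3 n)$ work and $O(r\log^2 n)$ span. ∎

Like the algorithm of [1], this also computes the length $f(i)$ of a longest increasing subsequence ending at each position $i$. It uses no atomic instructions.

## 3. Comparison with the tournament-tree proof

Even if one asks only for the bounds of Theorem 1, the proof in [2] designs a procedure for LIS and must establish four things.

1. The entries with $f(i)=t$ are the prefix minima left after deleting those with $f(i)<t$.
2. The stored subtree minima, and the thresholds passed down the tree, remain correct while leaves are deleted in parallel.
3. Pruning the traversal by these thresholds finds exactly the prefix minima.
4. The visited nodes can be charged to ancestors of the deleted leaves.

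In Section 2, the facts specific to LIS are the equivalence (2) and the count $nb^2$. Both are read directly from the definition of a fixed graph. The rest is a textbook algorithm that never looks at the sequence.

The gain is in the proof. For unweighted LIS, the algorithm of [2] is faster, needs no sorting, and uses $O(n)$ space against our $O(n\log^2 n)$.

Since our argument uses so little, it also covers two cases that prefix-minimum extraction alone does not: weights and higher dimensions. A *chain* in $\mathbb R^d$ is a sequence of points that increases strictly in every coordinate.

**Corollary 3.** *Fix $d$. Given $n$ points in $\mathbb R^d$ with nonnegative weights, a heaviest chain can be found in $O(n\log^{d+1}n)$ work and $O(r\log^2 n)$ span, where $r$ is the largest number of points in a chain.*

*Proof.* Repeat the proof with hubs $(u_1,\dots,u_d)$, one string for each coordinate, and give the points their own weights. There are at most $nb^d$ edges. ∎

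## 4. Optimal work for weighted LIS

This section is not needed for Theorem 1. It shows that the same method, with a sparser graph, improves the weighted bounds of [2]. Here $r$ is still the unweighted LIS length. We now use the test-and-set instruction of the model in [1], which atomically sets a bit and returns its old value.

**Theorem 4.** *Given weights $w_i\ge0$, an increasing subsequence of maximum weight can be found in $O(n\log n)$ work and $O((r+\log n)\log n)$ span in the worst case.*

As a function of $n$, this work is optimal in the comparison model, already for unit weights [9]. The proof uses the standard up-sweep and down-sweep prefix network [7], and the test-and-set evaluation of bounded-degree graphs from [10]. Graphs of size $O(n\log n)$ that represent two-dimensional orders were known before; see the account of prior work in [4].

*Proof.*

**Prefix networks.** Given a list of $k$ items, take a balanced binary tree with the items as its leaves, in order. Each tree node $t$ gives two vertices, $t^\uparrow$ and $t^\downarrow$. If $t$ has left child $p$ and right child $q$, add the five edges

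$$
p^\uparrow\to t^\uparrow,\qquad q^\uparrow\to t^\uparrow,\qquad p^\uparrow\to q^\downarrow,\qquad t^\downarrow\to p^\downarrow,\qquad t^\downarrow\to q^\downarrow.
$$

This network has size $O(k)$, and all in-degrees and out-degrees are at most $2$. A walk in it climbs, crosses at most once from a left child to its sibling, and then descends. So every walk has $O(1+\log k)$ vertices. Moreover, for items $x$ and $y$, there is a path from $x^\uparrow$ to $y^\downarrow$ exactly when $x$ precedes $y$ in the list.

**The graph.** For each string $u$ with $|u|<b$, let $L_u$ list the positions that begin with $u$. Order it by increasing value, breaking ties by *decreasing* position. Build a separate prefix network on each nonempty $L_u$, and connect it to the positions by the edges

$$
i\to i^\uparrow\ \text{ if $i$ begins with $u0$},\qquad\quad j^\downarrow\to j\ \text{ if $j$ begins with $u1$}.
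$$

There is a path from $i$ to $j$ through the network of $L_u$ exactly when $i$ begins with $u0$, $j$ begins with $u1$, and $i$ precedes $j$ in $L_u$. By (1) and the tie rule, this holds for some $u$ exactly when $i<j$ and $a_i<a_j$.

This is the analogue of (2). As before, the graph is acyclic, and the sequences of positions on its paths are exactly the increasing subsequences.

Each position has one edge for each length $|u|$. Replace position $i$ by a directed path with vertices numbered $0,\dots,2b$. Attach an edge coming from the network of $L_u$ to vertex $|u|$, and an edge going to that network to vertex $b+1+|u|$. Give vertex $b$ weight $w_i$, and give all other vertices weight $0$.

Every route from an incoming edge to an outgoing edge passes through vertex $b$. Hence a heaviest path still gives a heaviest increasing subsequence. All in-degrees and out-degrees are now at most $2$. A path meets at most $r$ positions and has at most $r+1$ stretches inside networks, so it has $O(r\log n)$ vertices.

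**Construction.** Sort once to get the list for the empty string. Then obtain $L_{u0}$ and $L_{u1}$ by filtering $L_u$. There are $b$ levels of lists, each of total length $n$. Build the networks by parallel recursion, writing each edge into predetermined slots at its two ends. The graph has size $O(n\log n)$, and it is built in $O(n\log n)$ work and $O(\log^2 n)$ span.

**Evaluation.** Give each vertex a flag, initially $0$, and *visit* all sources in parallel. To visit $x$, first compute $f(x)=w(x)+\max_{y\to x}f(y)$ and remember a maximizing $y$. Then treat the out-neighbours $z$ of $x$ in parallel:

- If $z$ has in-degree $1$, visit it.
- Otherwise test-and-set its flag, and visit it only if the flag was already set.

By induction in topological order, each vertex is visited exactly once, after the values of all its in-neighbours have been written. A visit costs $O(1)$, apart from the visits it starts, so the work is $O(n\log n)$.

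Starting the sources takes $O(\log n)$ span. Each chain of dependent visits follows a path of the graph, and the returning joins add only a constant factor. So the evaluation has span $O(r\log n)$. Finding a vertex that maximizes $f$ and tracing its path back fit within the same bounds. ∎

## References

[1] Z. Shen, Z. Wan, Y. Gu and Y. Sun. Many sequential iterative algorithms can be parallel and (nearly) work-efficient. *SPAA 2022*. arXiv:2205.13077.

[2] Y. Gu, Z. Men, Z. Shen, Y. Sun and Z. Wan. Parallel longest increasing subsequence and van Emde Boas trees. *SPAA 2023*. arXiv:2208.09809.

[3] N. Cao, S.-E. Huang and H.-H. Su. Nearly optimal parallel algorithms for longest increasing subsequence. *SPAA 2023*.

[4] P. Berman, A. Bhattacharyya, E. Grigorescu, S. Raskhodnikova, D. Woodruff and G. Yaroslavtsev. Steiner transitive-closure spanners of $d$-dimensional posets. arXiv:1011.6100, 2010.

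[5] J. Cardinal and Y. Yuditsky. Compact representation of semilinear and terrain-like graphs. arXiv:2507.00252, 2025.

[6] A. B. Kahn. Topological sorting of large networks. *Communications of the ACM* 5(11):558–562, 1962.

[7] G. E. Blelloch. Prefix sums and their applications. Technical Report CMU-CS-90-190, Carnegie Mellon University, 1990.

[8] R. Cole and V. Ramachandran. Resource oblivious sorting on multicores. *ICALP 2010*. Full version: arXiv:1508.01504, Theorem 1.1.

[9] M. L. Fredman. On computing the length of longest increasing subsequences. *Discrete Mathematics* 11:29–35, 1975.

[10] G. E. Blelloch, J. T. Fineman, Y. Gu and Y. Sun. Optimal parallel algorithms in the binary-forking model. *SPAA 2020*.
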